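\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ZZ}{\mathcal{Z}}
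\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}

\title[Reciprocity for the beyond endoscopy trace formula]{Reciprocity for the beyond endoscopy trace formula for \(\GL_2\): the symmetric cube and fourth power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Kuznetsov form of the beyond endoscopy trace formula for the third and fourth symmetric power \(L\)-functions of \(\GL_2\) over an arbitrary number field. We prove an exact reciprocity law. Up to an explicit sum of quotients of Hecke \(L\)-functions, the formula for the cube is invariant under an Airy transform of order two, which twists the central character by the character of \(F(\sqrt{-3})\). The formula for the fourth power is invariant in the same sense under a Gaussian transform of order three. This evaluates the fourth power formula in closed form on a complement of the invariant test functions. Combined with positivity, the law also proves from the geometric side that both \(L\)-functions converge absolutely for \(\Re(s)>1\).
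\end{abstract}

\maketitle

\section{Introduction}
Let \(\pi\) be a unitary cuspidal representation of a reductive group \(G\) over a number field \(F\), unramified outside a finite set of places \(S\). A representation \(\rho\) of the dual group gives the Euler product
\[
L^S(s,\pi,\rho)=\prod_{v\notin S}\det\left(1-\rho(\alpha_{\pi_v})q_v^{-s}\right)^{-1}=\sum_{\n}\frac{a_{\pi,\rho}(\n)}{N\n^{s}},
\]
which converges in some right half-plane. Its behavior near \(s=1\) should reveal whether \(\pi\) is a transfer from a smaller group. Langlands \cite{Lan} proposed to read off this behavior from the geometric side of a trace formula, before any functoriality is known. Sarnak \cite{Sar} suggested inserting the coefficients \(a_{\pi,\rho}(\n)\) in the Kuznetsov formula and applying Poisson summation in \(\n\).

For \(\GL_2\) and the symmetric powers \(\sigma_k\), most of what is known concerns \(k\le2\). Venkatesh \cite{Ven} isolated the dihedral forms in the Kuznetsov formula. Altu\u{g} \cite{Alt} treated \(k=1\) in the Arthur--Selberg formula, and Cheng \cite{Che} treated \(k=2\) in its simple form. Deng and Wu \cite{DW} derived the functional equation for \(k=2\), and Sakellaridis \cite{Sak} computed the corresponding local transforms. For general \(k\), Warade \cite{War} set up a Jacquet--Zagier form of the problem in the region \(\Re(s)>1+k/2\), continued the zero frequency of its elliptic part, and proposed to enlarge that region by analytic means.

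The obstacle for \(k\ge3\) lies in the non-zero frequencies. If \(N\n\) has size \(X\), the moduli of the Kloosterman sums have size \(X^{k/2}\), and Poisson summation leaves a sum of length \(X^{k/2-1}\). We show that for \(k=3\) and \(k=4\) a suitable Poisson summation turns the non-zero frequencies into the same trace formula again, with a new test function.

To state this we use the following data.
\begin{itemize}
\item[-] For \(k=3\): \(G=\GL_2\), \(\rho=\sigma_3\otimes\det^{-1}\), \(\omega_\pi\) is the central character of \(\pi\), \(\eta\) is the Hecke character attached to \(F(\sqrt{-3})/F\), and \((d_1,d_2)=(2,3)\).
\item[-] For \(k=4\): \(G=\SL_2\times\GL_1\), \(\rho=(\sigma_4\otimes\det^{-2})\boxtimes\mathrm{std}\), \(\omega_\pi\) is the \(\GL_1\)-component of \(\pi\), \(\eta=1\), and \((d_1,d_2)=(1,2)\).
\end{itemize}
Let \(\psi\) be a non-trivial character of \(F\backslash\A\). Let \(S\) contain the archimedean places, the places above \(6\), and the places where \(\psi\) is ramified. The test functions form the space \(\mathcal S_S\) of smooth functions \(\Phi(n,c)\) on \(F_S\times F_S^\times\) that are Schwartz in \(n\) and compactly supported in \(c\). For a unitary Hecke character \(\omega\) unramified outside \(S\), the spectral side of the trace formula is
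\begin{equation}\label{spec}
\II(s,\omega,\Phi)=\int_{\omega_\pi=\omega}L^S(s,\pi,\rho)\,J_\pi(s,\Phi)\,d\pi .
\end{equation}
It runs over the cuspidal and Eisenstein spectrum unramified outside \(S\), and \(J_\pi\) is the Bessel distribution (see Section \ref{kuz}). With \(w=2s/k\), put
\begin{equation}\label{zero}
\ZZ(s,\omega,\Phi)=\frac1{d_2}\sum_{\mu^{d_2}=\omega}\frac{\prod_{j=2}^{k}L^S(jw,\mu^j)}{L^S(1+w,\mu)}\int_{F_S^\times}\Phi(0,c)\mu(c)|c|^{w}\,d^\times c .
\end{equation}
This is a finite sum over Hecke characters unramified outside \(S\), and it is meromorphic on \(\C\). Finally, with \(\gamma\) the Weil index, define
\begin{align}
\HH\Phi(n,c)&=\eta(c)\left|\frac3c\right|\int\left(\int\Phi(x,c)\,\psi\!\left(\frac{-3xy}{c}\right)dx\right)\psi\!\left(\frac{y^3-3yn}{c}\right)dy &&(k=3),\label{H3}\\
\HH\Phi(n,c)&=\gamma(c)\left|\frac8c\right|^{1/2}\int\Phi(x,c)\,\psi\!\left(\frac{2(x^2+4xn+n^2)}{c}\right)dx &&(k=4).\label{H4}
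\end{align}

\begin{theorem}[Reciprocity]\label{main}
Let \(k\in\{3,4\}\). Then \(\HH\) is an automorphism of \(\mathcal S_S\) with \(\HH^{k-1}=1\). For every \(\Phi\in\mathcal S_S\) and \(\Re(s)\) large,
\[
\II(s,\omega,\Phi)+\ZZ(s,\omega,\Phi)=\II(s,\omega\eta,\HH\Phi)+\ZZ(s,\omega\eta,\HH\Phi).
\]
\end{theorem}

In particular, the geometric side continues the difference of the two moments to all of \(\C\). For many test functions it continues the moment itself.

\begin{corollary}\label{closed}
Let \(k=4\) and \(\Phi+\HH\Phi+\HH^2\Phi=0\). Then
\[
\II(s,\omega,\Phi)=-\ZZ(s,\omega,\Phi).
\]
Thus the trace formula is meromorphic on \(\C\), and its only possible pole in \(\Re(s)\ge1\) is that of \(L^S(s,\omega)\). If \(k=3\) and \(\HH\Phi=-\Phi\), the same identity holds after summing over the two central characters \(\omega\) and \(\omega\eta\).
\end{corollary}

Our second result concerns individual cusp forms.

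\begin{theorem}\label{conv}
Let \(\pi\) be a unitary cuspidal representation of \(\GL_2(\A)\). Then \(L^S(s,\pi,\sigma_k)\) converges absolutely for \(\Re(s)>1\) if \(k\le4\), and for \(\Re(s)>k/4\) if \(k\ge4\).
\end{theorem}

The conclusion of Theorem \ref{conv} is known: it follows from the Gelbart--Jacquet lift \cite{GJ} and Rankin--Selberg theory on \(\GL_3\), and much more follows from \cite{KS,Kim}. The new point is that the trace formula proves it. We use the reciprocity law, positivity and Weil's bound for Kloosterman sums, and no transfer or integral representation of an \(L\)-function of \(\pi\). Weil's bound alone gives only \(\Re(s)>1+k/4\).

Over \(\Q\), the arithmetic behind Theorem \ref{main} can be stated classically. Put
\[
S_k(n;c)=\sum_{\substack{u\mid(n,c)\\ u\text{ squarefull}}}u\,S(n^k/u^2,1;c/u),
\]
where \(S(\cdot,\cdot\,;\cdot)\) is the Kloosterman sum. For \((c,6)=1\), let \(\epsilon_c=1\) or \(i\) according as \(c\equiv1\) or \(3\) modulo \(4\). Then
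\begin{align*}
S_3(n;c)&=\left(\frac{-3}{c}\right)\frac1c\sum_{x,y\bmod c}S_3(x;c)\,e\!\left(\frac{y^3-3y(x+n)}{c}\right),\\
S_4(n;c)&=\frac{\epsilon_c}{\sqrt c}\sum_{x\bmod c}S_4(x;c)\,e\!\left(\frac{2(x^2+4xn+n^2)}{c}\right).
\end{align*}
The terms with \(u>1\) come from the plethysm coefficients, and they are needed for the identities to hold at prime powers.

The closest earlier work is that of Huang and S\"odergren \cite{HS} on the first moment of symmetric cube \(L\)-functions. They apply Poisson summation twice with a cubic phase in between, as in \eqref{H3}, and then bound the resulting complete sums. The first identity above evaluates such sums. Moving the oscillation of a Bessel function into the arithmetic sum goes back to Conrey and Iwaniec \cite{CI}. In shape, Theorem \ref{main} resembles the reciprocity formulas of Kuznetsov and Motohashi \cite{Mot} and of Blomer, Li and Miller \cite{BLM}, where \(\pi\) enters through its standard representation. The recursion behind Theorem \ref{conv} is modeled on Heath-Brown's quadratic large sieve \cite{HB}, and the enlargement of a family by squares of primes is borrowed from X.~Li \cite{Li}.

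Two problems remain open in this approach. We do not continue the geometric side across \(\Re(s)=1\) for the \(\HH\)-invariant test functions, so we do not isolate the tetrahedral forms. We also have no reciprocity law for \(k\ge5\).

The paper is organized as follows. We first recall the basic functions and set up the trace formula. We then compute the non-archimedean orbital integrals and show that \(\HH\) fixes them, after which Poisson summation gives Theorem \ref{main}. The last two sections prove Theorem \ref{conv}.

\subsection{Notations and Conventions}
\subsubsection*{Notations}
\begin{itemize}
\item[-] \(F_S=\prod_{v\in S}F_v\), and \(\OO_S\) is the ring of \(S\)-integers. On \(F_S\), the symbols \(|\cdot|,\psi,\eta,\gamma\) denote the products of their local versions. We write \(e(x)=e^{2\pi ix}\) and \(u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\).
\item[-] At a place \(v\notin S\) we write \(\OO,\varpi,q\) for the integers, a uniformizer and the residue cardinality, and \(\chi\) for the quadratic character of \(\Fq\).
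\item[-] \(\|g_v\|\) is the largest absolute value of an entry of \(g_v\), and the height of \(g\) is \(\|g\|=\prod_v\|g_v\|\).
\end{itemize}
\subsubsection*{Conventions}
\begin{itemize}
\item[-] Absolute values satisfy the product formula, and additive measures are self-dual for \(\psi\). Outside \(S\), the groups of integral points have volume \(1\).
\item[-] The Weil index \cite{Wei} is defined by \(\int\psi(ax^2)dx=\gamma(a)|2a|^{-1/2}\), in the sense of distributions. It depends only on the square class of \(a\) and satisfies the product formula. Moreover \(\gamma(-a)=\overline{\gamma(a)}=\gamma(a)^{-1}\), and \(\gamma(a)^4\) is independent of \(a\). For \(v\notin S\), \(l=v(c)\) and \(u\in\OO^\times\), we have \(\gamma(uc)=\chi(u)^l\gamma(c)\), \(\gamma(c)^2=\chi(-1)^l\), and \(\gamma(c)=1\) for even \(l\).
\end{itemize}

\section{Basic functions}
In both cases we realize the group as
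\[
G=\{(g,n)\in\GL_2\times\GL_1:\det g=n^k\},
\]
by \((g,n)\mapsto g/n\) for \(k=3\) and \((g,n)\mapsto(g/n^2,n)\) for \(k=4\). The central elements \(z(t)=(t^{d_2},t^{d_1})\) act on \(\pi\) by \(\omega_\pi(t)\).

As in \cite{War}, let \(\cc(k,m,r)\) be the multiplicity of \(\sigma_{km-2r}\otimes\det^r\) in \(\Sym^m(\sigma_k)\). The integral matrices with determinant of valuation \(j\) define a Hecke operator with Satake transform \(q^{j/2}\operatorname{tr}\sigma_j\). Hence, for \(v\notin S\), the function
\begin{equation}\label{basic}
b_v(g,n)=|n|^{k/2}\sum_{r}\cc(k,v(n),r)\,q^r\,\one_{\varpi^r\mathrm M_2(\OO)}(g),
\end{equation}
supported on \(v(n)\ge0\), is the basic function: \(b_v|n|^s\) acts on the spherical vector of \(\pi_v\) by \(L(s,\pi_v,\rho)\).

\begin{lemma}\label{pleth}
Put \(N_3(z)=(1-z^2)^{-1}\) and \(N_4(z)=(1-z^2)^{-1}(1-z^3)^{-1}\). For \(k\in\{3,4\}\),
\[
\sum_{m,r}\cc(k,m,r)x^my^r=N_k(x^{d_1}y^{d_2})\sum_{\substack{0\le r\le m\\ r\ne1}}x^my^r .
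\]
\end{lemma}
\begin{proof}
The left side is the Hilbert series of the covariants of a binary form of degree \(k\). For the cubic and the quartic it is classically (see \cite{Spr})
\[
N_k(x^{d_1}y^{d_2})\,\frac{1+x^3y^3}{(1-x)(1-x^2y^2)} .
\]
Here \(N_k\) counts the invariants, and the other factors come from the form, its Hessian and their Jacobian. Now use \((1+t^3)/(1-t^2)=\sum_{r\ne1}t^r\).
\end{proof}

\section{Kuznetsov treatment of the beyond endoscopy trace formula}\label{kuz}
\subsection{Orbital integrals and test functions}
The big cell of \(G\) consists of the elements \(u(x)w(n,c)u(y)\), where
\[
w(n,c)=\left(\begin{pmatrix}0&-n^k/c\\c&0\end{pmatrix},n\right).
\]
The orbital integral of a function \(f\) on \(G(F_v)\) or \(G(F_S)\) is
\begin{equation}\label{orb}
\begin{aligned}
\Phi_f(n,c)&=|c||n|^{-k/2}\iint f(u(x)w(n,c)u(y))\,\psi(x+y)\,dx\,dy\\
&=|c|^{-1}|n|^{-k/2}\iint f\left(\begin{pmatrix}a&(ad-n^k)/c\\c&d\end{pmatrix},n\right)\psi\!\left(\frac{a+d}c\right)da\,dd .
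\end{aligned}
\end{equation}
Fix \(\alpha\in C_c^\infty(F_S)\) with \(\int\alpha\psi=1\). Then \(\Phi\) is the orbital integral of the function on the big cell given by
\begin{equation}\label{lift}
f_\Phi(u(x)w(n,c)u(y))=\alpha(x)\alpha(y)|c|^{-1}|n|^{k/2}\Phi(n,c).
\end{equation}
The smoothness of \(f_\Phi\) is controlled by the identity
\begin{equation}\label{cell}
\begin{pmatrix}1&0\\ \tau&1\end{pmatrix}u(x)w(n,c)u(y)=u\!\left(\frac{x}{1+\tau x}\right)w\big(n,c(1+\tau x)\big)\,u\!\left(y-\frac{\tau n^k}{c^2(1+\tau x)}\right)
\end{equation}
and its analogue on the right. For \(\Phi\in\mathcal S_S\), they show that \(f_\Phi\) is bi-invariant under an open subgroup at the finite places. They also show that all left and right derivatives of \(f_\Phi|n|^s\) are integrable when \(\Re(s)\) is large.

Put \(W(\varphi)=\int_{F\backslash\A}\varphi(u(x))\psi(-x)dx\) and
\[
J_\pi(s,\Phi)=\sum_\varphi W\big(\pi(f_\Phi|n|^s)\varphi\big)\overline{W(\varphi)},
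\]
where \(\varphi\) runs over an orthonormal basis of the vectors unramified outside \(S\). In \eqref{spec}, \(d\pi\) is the spectral measure of \(L^2(G(F)z(\A^\times)\backslash G(\A),\omega)\).

\subsection{Geometric side}
Let \(B_v\) be the orbital integral of \(b_v\), and let \(B^S=\prod_{v\notin S}B_v\).

\begin{proposition}\label{geom}
For \(\Re(s)\) large,
\[
\II(s,\omega,\Phi)=\int_{F^\times\backslash\A^\times}\ \sum_{n,c\in F^\times}(\Phi B^S)(t^{d_1}n,t^{d_2}c)\,\omega(t)|t|^{d_1s}\,d^\times t .
\]
\end{proposition}
\begin{proof}
Let \(K\) be the kernel of \((f_\Phi\otimes\bigotimes_{v\notin S}b_v)|n|^s\) on this \(L^2\)-space. The test function has fixed level and integrable derivatives. So the geometric and spectral expansions of \(K\) converge absolutely and uniformly on compact sets.

Integrate \(K(u(-x),u(y))\psi(x+y)\) over \((F\backslash\A)^2\). The one-dimensional representations drop out, and the spectral expansion gives \eqref{spec}. In the geometric expansion only the big cell contributes. Its double cosets are indexed by \((n,c)\in(F^\times)^2\) modulo \(z(F^\times)\). Unfolding gives the claim, since the normalizing factors in \eqref{orb} multiply to \(1\).
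\end{proof}

\section{Non-Archimedean local orbital integrals}
We fix \(v\notin S\), write \(B=B_v\), and put \(l=v(c)\) and \(\one_j=\one_{\varpi^j\OO}\).

\subsection{A uniform expression}
For \(N\in\OO\), let \(\kappa(N,c)\) be \(0\) if \(l<0\) and \(1\) if \(l=0\), and let
\[
\kappa(N,c)=\int_{\OO^\times}\psi\!\left(\frac{a+N/a}{c}\right)da\qquad(l\ge1).
\]
If \(v(N)>0\), then \(a\mapsto a+N/a\) is a measure preserving bijection of \(\OO^\times\), and so
\begin{equation}\label{ram}
\kappa(N,c)=\one_{l=0}-q^{-1}\one_{l=1}.
\end{equation}
For \(l\ge2\) we put
\[
\Delta_l=\one_l-q^{-1}\one_{l-1},\qquad K_c(n)=\kappa(n^k,c)\one_{\OO^\times}(n).
\]
We write \(\Phi^t(n,c)=\Phi(t^{d_1}n,t^{d_2}c)\).

\begin{proposition}\label{explicit}
Let \(N_k(z)=\sum_j\nu_jz^j\). Then \(B=\sum_j\nu_j(B^0)^{\varpi^{-j}}\), where
\[
B^0(n,c)=\begin{cases}
\kappa(n^k,c)\one_0(n)&l\le1,\\
K_c(n)+\Delta_2(n)+q^{-1}\one_1(n)&l=2,\\
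K_c(n)+\Delta_l(n)&l\ge3.
\end{cases}
\]
In particular \(B(\cdot,c)\) extends to a Schwartz function on \(F_v\), \(B(0,c)\) depends only on \(l\), and
\begin{equation}\label{B0}
\sum_{l\ge0}B(0,\varpi^l)y^l=\frac{1-q^{-1}y}{\prod_{j=2}^k(1-y^j)}.
\end{equation}
\end{proposition}
\begin{proof}
For \(N,c\in\OO\), integrate \(|c|^{-1}\psi((a+d)/c)\) over the pairs \(a,d\in\OO\) with \(ad\equiv N\bmod c\). If \(l\ge1\), the non-units \(a\) contribute zero, as one sees by translating \(d\) by \(c\varpi^{-1}\OO\). So the integral is \(\kappa(N,c)\). By \eqref{basic} and \eqref{orb},
\[
B(n,c)=\sum_r\cc(k,m,r)\,\kappa(n^k\varpi^{-2r},c\varpi^{-r}),\qquad m=v(n).
\]
Lemma \ref{pleth} gives the first assertion, with
\[
B^0(n,c)=\sum_{0\le r\le m,\ r\ne1}\kappa(n^k\varpi^{-2r},c\varpi^{-r}).
\]
Only \(r=0\) contributes if \(l\le1\) or \(m=0\). If \(l\ge2\) and \(m\ge1\), then \(km-2r>0\) in every term, and \eqref{ram} gives
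\[
B^0(n,c)=\one_{l\le m}-q^{-1}\one_{l-1\le m}\one_{l\ne2}.
\]
This is the stated formula. At \(n=0\), the generating series of \(B^0\) is \((1-q^{-1}y)(1+y^3)/(1-y^2)\). Multiplying by \(N_k(y^{d_2})\) gives \eqref{B0}.
\end{proof}

\subsection{The transform \(\HH\)}
Formulas \eqref{H3} and \eqref{H4} make sense over every \(F_v\), and for fixed \(c\) they act on Schwartz functions of \(n\). The next lemma holds at all places.

\begin{lemma}\label{order}
We have \(\HH(\Phi^t)=\eta(t)(\HH\Phi)^t\). If \(k=3\), then \(\HH^2=1\). If \(k=4\), the kernel of \(\HH^{-1}\) is the complex conjugate of the kernel of \(\HH\), and \(\HH^3=\gamma(1)^4\).
\end{lemma}
\begin{proof}
The first claim is a change of variables.

For \(k=3\) write \(\HH=\eta(c)\mathcal FM\mathcal F\), where \(\mathcal F\) is the unitary Fourier transform for \(\psi(-3xy/c)\) and \(M\) is multiplication by \(\psi(y^3/c)\). The operator \(\mathcal F^2\) is the reflection \(y\mapsto-y\), and it conjugates \(M\) into \(M^{-1}\). Hence \(\HH^2=1\).

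For \(k=4\), the operator \(\HH\) is unitary with symmetric kernel, which gives the kernel of \(\HH^{-1}\). The kernel of \(\HH^2\) is
\[
\gamma(c)^2\left|\frac8c\right|\int\psi\!\left(\frac{2x^2+2n^2+4y^2+8y(x+n)}{c}\right)dy=\gamma(c)^3\left|\frac8c\right|^{1/2}\psi\!\left(\frac{-2(x^2+4xn+n^2)}c\right).
\]
So \(\HH^2=\gamma(c)^4\HH^{-1}\).
\end{proof}

\begin{theorem}[Fundamental lemma]\label{FL}
For \(k\in\{3,4\}\) and \(v\notin S\), we have \(\HH B^0=B^0\) and \(\HH B=B\).
\end{theorem}

The second identity follows from the first by Proposition \ref{explicit} and Lemma \ref{order}, because \(\nu_j=0\) for odd \(j\) when \(k=3\).

We prove the first for each \(c\). It is trivial for \(l<0\). For \(l\ge0\), the operator \(\HH\) preserves the space of functions supported on \(\OO\) and periodic modulo \(c\), so we may assume \(n\in\OO\). Directly from the definition, \(\HH\) fixes \(\one_0\) when \(l=0\) and \(\one_1\) when \(l=2\). It remains to show that \(\HH\) fixes \(K_c+\Delta_l\) when \(l\ge2\), and \(\kappa(n^k,c)\) when \(l=1\).

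For \(l\ge2\) we use two facts. The first is
\begin{equation}\label{FTdelta}
\int\Delta_l(x)\psi(xy/c)\,dx=q^{-l}\one_{\OO^\times}(y).
\end{equation}
The second is stationary phase (see \cite[\S12.3]{IK}). Let \(U\subset\OO^\times\) be a union of classes modulo \(\varpi\). Let \(Q\in\OO[a,a^{-1}]\), and suppose that \(Q'\) and \(Q''\) have no common zero modulo \(\varpi\) on \(U\). Then
\begin{equation}\label{SP}
\int_U\psi\!\left(\frac{Q(a)}c\right)da=q^{-l/2}\sum_{a\in U,\ Q'(a)=0}\gamma\!\left(\frac{Q''(a)}{2c}\right)\psi\!\left(\frac{Q(a)}c\right).
\end{equation}

\subsection{The fourth power}
Let \(l\ge2\), and put
\[
T_c^\pm(n)=\gamma(\pm c)\,q^{-l/2}\,\psi(\pm2n^2/c)\,\one_{\OO^\times}(n).
\]
The critical points of \(a+n^4/a\) are \(a=\pm n^2\), so \eqref{SP} gives \(K_c=T_c^++T_c^-\). On the support of \(\Delta_l\) we have \(\psi(2x^2/c)=1\), so \eqref{FTdelta} gives
\begin{equation}\label{triangle}
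\HH^{\pm1}\Delta_l=T_c^\pm .
\end{equation}
Thus \(K_c+\Delta_l=(\HH^{-1}+1+\HH)\Delta_l\), which is invariant because \(\HH^3=1\) at \(v\).

Let \(l=1\). For \(t\in\Fq\) put \(e_t(n)=\psi(tn^2/c)\one_0(n)\). The equation \(a+1/a=t\) has \(1+\chi(t^2-4)\) solutions, so for \(n\in\OO^\times\)
\begin{equation}\label{legendre}
\kappa(n^4,c)=q^{-1}\sum_{t\ne\pm2}\chi(t^2-4)\,e_t(n).
\end{equation}
This also holds for \(n\in\varpi\OO\), where both sides equal \(-q^{-1}\). Completing the square gives
\[
\HH e_t=\gamma(c)\gamma((t+2)c)\,e_{t'}=\chi(-t-2)\,e_{t'},\qquad t'=2-\frac{16}{t+2}.
\]
The map \(t\mapsto t'\) permutes \(-2,\infty,2\) cyclically, so it permutes \(\Fq\setminus\{\pm2\}\). Since \(t'^2-4=-64(t-2)/(t+2)^2\), we have
\[
\chi(t'^2-4)=\chi(t^2-4)\,\chi(-t-2).
\]
Hence \(\HH\) permutes the terms of \eqref{legendre}. This proves Theorem \ref{FL} for \(k=4\).

\subsection{The cube}
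Here \(\eta(c)=\chi(-3)^l\). Let \(l\ge2\). By \eqref{FTdelta} and \eqref{SP},
\[
\HH\Delta_l(n)=\eta(c)\int_{\OO^\times}\psi\!\left(\frac{y^3-3yn}c\right)dy=q^{-l/2}\sum_{y\in\OO^\times,\ y^2=n}\eta(c)\gamma(3yc)\,\psi\!\left(\frac{-2y^3}c\right).
\]
For \(n\in\OO^\times\), the critical points of \(Q(a)=a+n^3/a\) are \(a=-y^3\) with \(y^2=n\). There \(Q=-2y^3\) and \(Q''/2=-y^{-3}\). Since \(\gamma(-yc)=\eta(c)\gamma(3yc)\), we get \(\HH\Delta_l=K_c\). (This is a relative of the identity of Duke and Iwaniec \cite{DI}.) As \(\HH^2=1\), the sum \(K_c+\Delta_l\) is invariant.

Let \(l=1\), and let \(\psi_0\) be the character \(x\mapsto\psi(x/c)\) of \(\Fq\). Put
\[
H(y)=\sum_{x\in\Fq}q\,\kappa(x^3,c)\,\psi_0(-3xy).
\]
By Fourier inversion on \(\Fq\), we have to show that
\begin{equation}\label{kummer}
\psi_0(y^3)H(y)=\chi(-3)H(-y).
\end{equation}
For \(y=0\) there is something to prove only if \(q\equiv2\bmod3\). In that case cubing is bijective, and \(H(0)=q\sum_N\kappa(N,c)=0\).

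Let \(y\ne0\). We have \(q\,\kappa(x^3,c)=\sum_b\chi(b^2-4x^3)\psi_0(b)\). Replace \((x,b)\) by \((xy^2,(3x+t)y^3)\) to get
\[
H(y)=\sum_{t\in\Fq}A(t)\psi_0(ty^3),\qquad A(t)=\sum_{x\in\Fq}\chi\big((3x+t)^2-4x^3\big).
\]
So \eqref{kummer}, and with it Theorem \ref{FL}, follows from the next lemma.

\begin{lemma}
For all \(t\in\Fq\) we have \(A(-1-t)=\chi(-3)A(t)\).
\end{lemma}
\begin{proof}
For \(t=0\) and \(t=-1\), the cubic equals \(x^2(9-4x)\) and \((x-1)^2(1-4x)\) respectively. So \(A(0)=-1\) and \(A(-1)=-\chi(-3)\).

Let \(E(a,b)\) denote the curve \(Y^2=X^3+a(X-b)^2\). For \(t\ne0,-1\), the substitution \(X=-4x\) shows that the elliptic curve \(E(9,4t/3)\) has \(q+1+A(t)\) points. The curve \(E(a,b)\) is \(3\)-isogenous to \(E(-27a,4a+27b)\) over the ground field \cite{Top}, and its quadratic twist by \(d\) is \(E(da,db)\). Hence \(E(9,4t/3)\) is isogenous to the twist of \(E(9,4(-1-t)/3)\) by \(-27\). Isogenous curves have the same number of points.
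\end{proof}

\section{Poisson summation}
\begin{proposition}\label{poisson}
For \(c\in F^\times\) and \(\varphi\in\mathcal S(\A)\), the operator \(\HH=\bigotimes_v\HH_v\) with parameter \(c\) satisfies
\[
\sum_{n\in F}\varphi(n)=\sum_{n\in F}\HH^{\pm1}\varphi(n).
\]
\end{proposition}
\begin{proof}
The scalars in \eqref{H3} and \eqref{H4} have product \(1\) over all places. What remains is a composite of Fourier transforms for \(\psi(rxy)\) with \(r\in F^\times\), and of multiplications by functions equal to \(1\) on \(F\). Each of these preserves \(\mathcal S(\A)\) and the sum over \(F\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The operator \(\HH\) preserves \(\mathcal S_S\). We have \(\HH^{k-1}=1\) by Lemma \ref{order}, because \(\prod_{v\in S}\gamma_v(1)^4=1\).

Let \(t\in\A^\times\) and \(c\in F^\times\), and apply Proposition \ref{poisson} to \((\Phi B^S)^t(\cdot,c)\). By Lemma \ref{order} and Theorem \ref{FL},
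\[
\sum_{n\in F}(\Phi B^S)^t(n,c)=\eta(t)\sum_{n\in F}(\HH\Phi\cdot B^S)^t(n,c).
\]
Sum over \(c\). The result vanishes for large \(|t|\) and grows at most polynomially as \(|t|\to0\). So we may integrate it against \(\omega(t)|t|^{d_1s}\) for \(\Re(s)\) large. By Proposition \ref{geom}, the terms \(n\ne0\) give \(\II(s,\omega,\Phi)\) and \(\II(s,\omega\eta,\HH\Phi)\).

For the term \(n=0\), put \(h(t)=\sum_c(\Phi B^S)(0,tc)\). The functions \(h\) and \(\omega\) factor through a quotient of \(F^\times\backslash\A^\times\) that is the product of \(\R\) and a compact abelian Lie group. Fourier expansion on the compact factor and a change of variables on \(\R\) give
\[
\int h(t^{d_2})\omega(t)|t|^{d_1s}d^\times t=\frac1{d_2}\sum_{\mu^{d_2}=\omega}\int_{\A^\times}(\Phi B^S)(0,c)\mu(c)|c|^{w}d^\times c .
\]
By \eqref{B0}, this is \(\ZZ(s,\omega,\Phi)\). The other side is treated in the same way.
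\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
For \(k=4\), the linear functional \(\II+\ZZ\) takes the same value at \(\Phi\), \(\HH\Phi\) and \(\HH^2\Phi\). These sum to zero, so the value is zero. In \(\Re(s)\ge1\), the only factor of \eqref{zero} that can have a pole is \(L^S(2w,\mu^2)=L^S(s,\omega)\). For \(k=3\), put \(\HH\Phi=-\Phi\) in Theorem \ref{main}.
\end{proof}

\section{Poincar\'e series and positivity}
From now on \(k=4\), and test functions live on \(\SL_2\). We enlarge \(S\) so that \(\OO_S\) is principal. Then \(N(n\OO_S)=|n|\), the absolute value being that of \(F_S\). We write \(\Phi_f(\xi)\) for the orbital integral \eqref{orb} at \((n,c)=(1,1/\xi)\). For \(f\in C_c^\infty(\SL_2(\A))\), put
\begin{equation}\label{I}
\begin{aligned}
I(f)&=\iint_{(F\backslash\A)^2}\ \sum_{g\in\SL_2(F)}f(u(x)gu(y))\,\psi(x+y)\,dx\,dy\\
&=\sum_\pm\int_\A f(\pm u(x))\psi(x)\,dx+\sum_{\xi\in F^\times}\Phi_f(\xi).
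\end{aligned}
\end{equation}
The Poincar\'e series
\[
P_\phi(h)=\int_{F\backslash\A}\sum_{g\in\SL_2(F)}\phi(u(x)gh)\psi(x)\,dx,\qquad\phi\in C_c^\infty(\SL_2(\A)),
\]
have compact support on \(\SL_2(F)\backslash\SL_2(\A)\). Let \(\mathcal V\) be their closed span in \(L^2\), and let \(\RR(f)\) be right convolution by \(f\). With \(\phi^*(g)=\overline{\phi(g^{-1})}\), unfolding gives
\begin{equation}\label{inner}
I(\phi_1*f*\phi_2^*)=\langle\RR(f)P_{\phi_1},P_{\phi_2}\rangle .
\end{equation}

\subsection{A positive majorant}
For \(v\notin S\), let \(t_j\) be \(q^{-j}\) times the characteristic function of \(\{\|g\|\le q^j\}\). The spherical Hecke algebra is the polynomial ring in \(y_v=t_1-t_0\), whose Satake transform is \(\beta+\beta^{-1}\) with \(\beta\) the ratio of the two Satake parameters. The element \(t_j\) has Satake transform \(\sum_{|i|\le j}\beta^i\), so it has degree \(j\) in \(y_v\).

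The operators \(\RR(y_v)\) are bounded, self-adjoint and commute. Inequalities between Hecke operators will mean inequalities between polynomials for all real values of the \(y_v\). They pass to operators by the spectral theorem.

Define \(\lambda(\n)\) multiplicatively by \(\lambda(\p^m)=\sum_r\cc(4,m,r)t_{2m-r}\). Its Satake transform is the \(\n\)-th coefficient of the \(L\)-function of \(\sigma_4\otimes\det^{-2}\). If \(\n=(n)\), its orbital integral at \(\xi=n^2/c\) is \(B^S(n,c)\). Put
\[
\Lambda(\n)=\sum_{\mathfrak d\mid\n}\tau_3(\mathfrak d)\lambda(\n/\mathfrak d),
\]
where \(\tau_3\) is the ternary divisor function.

\begin{lemma}\label{major}
We have \(|\lambda(\n)|\le\Lambda(\n)\) and \(\Lambda(\p^j)\gg_j(1+y_\p^2)^j\).
\end{lemma}
\begin{proof}
Let \(y_i=\beta^i+\beta^{-i}\), which is real when \(y_\p\) is real. Put \(p_i=y_i^2+y_i-1\ge-5/4\). Then
\[
\sum_m\lambda(\p^m)x^m=\exp\sum_{i\ge1}\frac{p_i}ix^i,\qquad\sum_m\Lambda(\p^m)x^m=\exp\sum_{i\ge1}\frac{p_i+3}ix^i .
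\]
Since \(|p_i|\le p_i+3\), we get the first claim, and also \(\Lambda(\p^j)\ge(p_1+3)^j/j!\).
\end{proof}

\subsection{Selberg's bound}
The next lemma is Selberg's argument \cite{Sel}. We include it to show that no functoriality is used.

\begin{lemma}\label{selberg}
Let \(h\in C_c(\SL_2(F_S))\) be supported where \(\|g_v\|\le Y_v\), with \(Y_v\ge1\), and put \(Y=\prod Y_v\). Then \(\RR(h)\) has norm \(\ll_\eps Y^{3/2+\eps}\sup|h|\) on \(\mathcal V\).
\end{lemma}
\begin{proof}
Fix \(\phi_1,\phi_2\), and choose \(S'\supset S\) outside which both equal \(t_0\). For \(g\in\SL_2(F_S)\), let \(f=\phi_1*\delta_g*\phi_2^*\), where \(\delta_g\) is the Dirac mass. This function is \(O(\|g\|^{-2})\). At \(v\in S'\) it is supported on elements of size at most \(Y_v'\asymp\|g_v\|\).

For \(|c|\le Y_v'\), the set of \((a,d)\) with \(|a|,|d|\le Y_v'\) and \(|ad-1|\le Y_v'|c|\) has measure \(\ll Y_v'|c|\log(2Y_v'/|c|)\). So, by \eqref{orb}, the places of \(S'\) contribute \(O(\|g\|^{-1+\eps})\) to each term of \eqref{I}. Here \(c=1/\xi\) lies in \(\OO_{S'}\) and generates an ideal of norm \(\ll\|g\|\). By the unit theorem, each ideal occurs \(O(\|g\|^\eps)\) times. Outside \(S'\), Weil's bound and \eqref{SP} give \(|\kappa(1,c)|\le2|c|_v^{1/2}\) at the primes dividing \(c\). Summing over \(c\), we find
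\[
\langle\RR(\delta_g)P_{\phi_1},P_{\phi_2}\rangle\ll\|g\|^{-1/2+\eps}.
\]

Thus \(\mathcal V\otimes\overline{\mathcal V}\) has a dense set of vectors whose coefficients lie in \(L^{2+\eps}\) for every \(\eps>0\). By \cite[Theorem 1]{CHH}, it is weakly contained in the regular representation of \(\SL_2(F_S)\). On that representation, a non-negative function that is bi-invariant under the maximal compact subgroup has norm equal to its integral against Harish-Chandra's function \(\Xi(g)\ll\|g\|^{-1+\eps}\).

Choose a bi-invariant set \(\Omega\) containing the support of \(h\), with \(\|g_v\|\ll Y_v\) on \(\Omega\). For unit vectors \(w_1,w_2\in\mathcal V\) we get
\[
\int_\Omega|\langle\RR(\delta_g)w_1,w_2\rangle|^2dg\le\int_\Omega\Xi\ll Y^{1+\eps}.
\]
Since \(\Omega\) has volume \(\ll Y^2\), the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Choice of test functions}
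Fix a small \(\eps>0\). Let \(X\) be large, and put \(\delta=X^{-\eps}\). We take \(f=\phi*\phi^*\) on \(\SL_2(F_S)\), where \(\phi=\bigotimes\phi_v\) is non-negative of integral \(1\) and is chosen as follows.
\begin{itemize}
\item[-] At archimedean \(v\), \(\phi_v\) is a multiple of a fixed smooth compactly supported function, rescaled by \(\delta\) in exponential coordinates.
\item[-] At finite \(v\in S\), \(\phi_v\) is the idempotent of the principal congruence subgroup of level \(\varpi^J\). The integer \(J\) is large and independent of \(X\).
\end{itemize}

\begin{definition}
A \emph{bump at} \(\xi_0\in F_S^\times\) is a function on \(F_S^\times\) with the following properties. It is supported in the translate by \(\xi_0\) of a fixed compact set, and in the set where all \(|\xi|_v\le1\). It is invariant under \(\OO_v^{\times2}\) at finite \(v\). Its derivatives of each order \(\ge0\) along invariant vector fields at the archimedean places are \(O(1)\).
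\end{definition}

\begin{lemma}\label{dominate}
Let \(\Phi'\) be a bump at \(\xi_0\), and let \(f'\) be its lift \eqref{lift}. Let \(\mathbf e\) be the idempotent of an open subgroup \(\prod_{v\notin S}K_v'\) of \(\prod_{v\notin S}\SL_2(\OO_v)\). Let \(T,T'\) be spherical Hecke operators at places where \(K_v'=\SL_2(\OO_v)\), with \(|T|\le T'\). Suppose that \(|\xi_0|^{-1}\), \(\sup|\mathbf eT|\) and the heights on the support of \(\mathbf eT\) are \(X^{O(1)}\). Then for every \(N\),
\[
|I(f'\otimes\mathbf eT)|\ll_N X^\eps|\xi_0|^{-1/2}I(f\otimes\mathbf eT')+X^{-N}.
\]
\end{lemma}
\begin{proof}
The function \(f'\) is \(O(|\xi_0|)\) and is supported where \(\|g_v\|\ll|\xi_0|_v^{-1}\). On its support \(|c|_v\ge1\). So \eqref{cell} shows that its left and right derivatives are also \(O(|\xi_0|)\). It shows as well that \(f'\) is bi-invariant under a fixed open subgroup at the finite places of \(S\). We take \(J\) so large that \(\phi\) is supported in this subgroup.

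Put \(\nu=\sum_{j<N'}(\delta_1-\phi)^{*j}\), so that \(\phi*\nu=\delta_1-(\delta_1-\phi)^{*N'}\). Each convolution with \(\delta_1-\phi\) costs one derivative and gains a factor \(\delta\). Therefore
\[
f'=\phi*\nu*f'*\nu^**\phi^*+r,\qquad\sup|r|\ll\delta^{N'}.
\]
The first line of \eqref{I} gives \(I(r\otimes\mathbf eT)\ll\delta^{N'}X^{O(1)}\), which is \(O(X^{-N})\) for large \(N'\).

By \eqref{inner}, the remaining term is \(\langle\RR(\nu*f'*\nu^*)\RR(T)P,P\rangle\) with \(P=P_{\phi\otimes\mathbf e}\). The first operator commutes with the Hecke operators, and it has norm \(\ll X^\eps|\xi_0|^{-1/2}\) by Lemma \ref{selberg}. The term is therefore at most this norm times \(\langle\RR(T')P,P\rangle=I(f\otimes\mathbf eT')\).
\end{proof}

From now on, \(A\) denotes a constant depending only on \(F\) and \(S\), which may change from line to line. Implied constants may depend on \(\eps\) and \(J\).

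\begin{lemma}\label{germ}
We have \(\Phi_f(\xi)=\psi(2\xi)\vartheta(\xi)\), where \(\vartheta\) has the following properties. It is supported where \(|\xi|_v\gg\delta^{-1}\) at archimedean \(v\) and \(|\xi|_v\ge q_v^J\) at finite \(v\). It is invariant under \(\OO_v^{\times2}\) at finite \(v\). Its invariant derivatives of every order \(\ge0\) are \(\ll X^{A\eps}|\xi|^{-1/2}\), with \(A\) independent of the order.
\end{lemma}
\begin{proof}
Near the identity, use the entries \(a,b,c\) as coordinates, and put \(r=\sqrt a-1/\sqrt a\). Then
\[
\frac{a+d}c=\frac{2+r^2}c+\frac ba .
\]
Integrating first over \(b\) in \eqref{orb}, we get the stated form with
\[
\vartheta(\xi)=\int h(r,1/\xi)\,\psi(\xi r^2)\,dr .
\]
At finite \(v\), the factor \(h_v\) is a multiple of the characteristic function of \(\varpi^J\OO_v\times\varpi^J\OO_v\). At archimedean \(v\), it is supported in a ball of radius \(O(\delta)\), and its \(j\)-th derivatives are \(O(\delta^{-A-j})\).

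This gives the support and the invariance. Parseval's formula gives \(|\vartheta(\xi)|\le|2\xi|^{-1/2}\|\widehat h(\cdot,1/\xi)\|_1\). An invariant derivative in \(\xi\) amounts to applying \(r\partial_r\) and \(c\partial_c\) (or their conjugates) to \(h\), and these preserve the bounds on \(h\).
\end{proof}

\section{The region of absolute convergence}
We shall bound
\[
M(Z)=\sum_{N\n\le Z}\frac{I(f\otimes\Lambda(\n))}{N\n},
\]
whose terms are non-negative. The idea is to raise the level by \(\p^2\), which can only increase the terms prime to \(\p\). By \eqref{triangle}, reciprocity exchanges the level for a divisibility condition on \(n\), and this shortens the sum.

Put \(P=X^{\sqrt\eps}\). Fix \(j_0\) such that \(F\) does not contain the \(2^{j_0}\)-th roots of unity. Let \(\mathcal P\) be the set of primes \(\p\notin S\) with \(P<N\p\le2P\) and \(N\p\not\equiv1\bmod2^{j_0}\). By Chebotarev's theorem, \(|\mathcal P|\gg P/\log P\).

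For \(\p\in\mathcal P\), let \(U\subset\OO_\p^\times\) be the group of units whose reduction has odd order. It has bounded index and does not contain \(-1\). Let \(\mathbf e_\p\) be the idempotent of the subgroup of \(\SL_2(\OO_\p)\) defined by \(c\in\p^2\) and \(a\in U\). This subgroup has index \(V\asymp P^2\). Put
\[
E_\p(Z)=\sum_{N\n\le Z,\ \p\nmid\n}\frac{I(f\otimes\mathbf e_\p\otimes\Lambda(\n))}{N\n},
\]
and let \(M_\p(Z)\) be the part of \(M(Z)\) with \(\p\mid\n\). Since \(\mathbf e_\p-t_0\) is a self-adjoint idempotent, \eqref{inner} gives
\begin{equation}\label{embed}
M(Z)\le E_\p(Z)+M_\p(Z).
\end{equation}

\begin{proposition}\label{rec}
There is a constant \(C\), independent of \(X\), such that for \(\p\in\mathcal P\), \(1\le Z\le X\) and \(Z_1=CZ/P\),
\[
E_\p(Z)\ll X^{A\eps}\left(P^2+M(Z_1)+P\,M_\p(Z_1)+P^{-1}E_\p(Z_1)\right).
\]
\end{proposition}
\begin{proof}
Let \(Q\) denote the expression in parentheses.

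\emph{Step 1: smoothing.} By the unit theorem, we can choose a non-negative product function \(g\in C_c^\infty(F_S^\times)\), invariant under \(\OO_v^\times\) at finite \(v\), with \(\sum_{u\in\OO_S^\times}g(ux)\ge1\) whenever \(1/2\le|x|\le1\). For \(x\in F_S^\times\), put
\[
\Sigma(x)=\sum_{n\in\OO_S,\ \p\nmid n}g(n/x)\,I(f\otimes\mathbf e_\p\otimes\lambda(n)).
\]
This vanishes unless \(|x|\gg1\). Choose \(x_i\) with \(|x_i|=2^i\) for \(1\le2^i\le2Z\). Since \(\Lambda\ge0\),
\[
E_\p(Z)\ll\sum_i|x_i|^{-1}\sum_{(d),\ \p\nmid d}\tau_3(d)\,|\Sigma(x_i/d)|.
\]
So it suffices to prove \(\Sigma(x)\ll X^{A\eps}|x|Q\) for \(1\ll|x|\le2Z\).

\emph{Step 2: reciprocity.} Expand \(\Sigma(x)\) by \eqref{I}. In the terms \(\pm u(x)\) only the coefficient of \(t_0\) in \(\lambda(n)\) survives, and it is at most the number of divisors of \(n\). These terms contribute \(O(X^{A\eps}P^2|x|)\).

In the other terms write \(\xi=n^2/c\) and \(l=v_\p(c)\). By \eqref{orb} and \eqref{SP}, and because \(-1\notin U\), the factor at \(\p\) is \(V\one_{l\ge2}T_c^+(n)\). This includes the condition \(\p\nmid n\). The factor at \(S\) is \(g(n/x)\Phi_f(n^2/c)\). Only those \(c\in\OO_S\) with \(|c|_v\ll|x|_v^2\) for all \(v\in S\) occur.

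For each \(c\), apply Proposition \ref{poisson} with \(\HH^{-1}\). By Theorem \ref{FL} and \eqref{triangle}, we obtain
\begin{equation}\label{dual}
V\sum_{c}\sum_{n\in\OO_S}\Psi(n,c)\,\one_{l\ge2}\Delta_l(n)\,B^{S\cup\{\p\}}(n,c).
\end{equation}
The phase in Lemma \ref{germ} cancels against the kernel of \(\HH^{-1}\), so
\[
\Psi(n,c)=\psi\!\left(\frac{-2n^2}c\right)W_0\!\left(\frac{xn}c,\frac{x^2}c\right),\qquad W_0(t,\xi)=\gamma(-\xi)|8\xi|^{1/2}\int g(u)\vartheta(u^2\xi)\psi(-8ut)\,du .
\]
By Lemma \ref{germ}, \(X^{-A\eps}W_0(\cdot,\xi)\) and each of its invariant derivatives in \(\xi\) stay in a bounded subset of \(\mathcal S(F_S)\). At finite \(v\), the function \(W_0\) is \(\OO_v^\times\)-invariant in \(t\), and its support in \(t\) is bounded independently of \(J\).

\emph{Step 3: the term \(n=0\).} By \eqref{B0}, the series \(\sum_{(c)}|B^S(0,c)||c|^{-w}\) converges for \(w>1/2\). Each ideal of norm \(\ll|x|^2\) has \(O(X^\eps)\) generators in our range. So this term contributes \(O(X^{A\eps}P^2|x|)\).

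\emph{Step 4: the places of \(S\) when \(n\ne0\).} Insert a smooth dyadic partition of unity in \(c\in F_S^\times\), invariant under \(\OO_v^\times\) at finite \(v\). Only \(O(X^\eps)\) pieces meet our range. Fix \(n\) and a piece, and regard \(\Psi\) as a function of
\[
\xi'=\frac{n^2}c=\frac{t^2}\xi,\qquad\text{where } t=\frac{xn}c,\quad\xi=\frac{x^2}c .
\]
At finite \(v\in S\) we have \(|\xi'|_v\ll q_v^{-J}\). So \(|\xi'|_v\le1\) and \(\psi_v(2\xi')=1\) once \(J\) is large.

Suppose that the piece meets \(|\xi'|_v>1\) at an archimedean place. Then \(|t|_v\gg\delta^{-1/2}\) on it, and by the rapid decay of \(W_0\) all such terms together contribute \(O(1)\).

Each remaining piece is \(X^{A\eps}\) times a bump at some \(\xi_0\), and
\[
|n|_v\ll|x|_v\quad(v\in S),\qquad|\xi_0|^{-1/2}\ll|x|/|n|.
\]
Each ideal \((n)\) occurs \(O(X^\eps)\) times. Write it as \(\p^m\mathfrak m\) with \(\p\nmid\mathfrak m\). Then \(m\ge1\) because of \(\Delta_l\), and \(m\ll1\) because \(|n|\ll X\).

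\emph{Step 5: the place \(\p\).} In terms of \(j=v_\p(\xi')=2m-l\),
\[
\one_{l\ge2}\Delta_l(n)=\one_{m\le j\le2m-2}-q^{-1}\one_{m-1\le j\le2m-2}.
\]
By \eqref{ram}, the orbital integral of \(t_i\) is \(\one_{j=i}-q^{-1}\one_{j=i-1}\) for \(i\ge1\). If \(\Iw\) is the Iwahori subgroup, the orbital integral of \(t_0-\one_{\Iw}\) is \(\one_{j=0}\). Hence the displayed function is the orbital integral of
\[
h_m+\frac{q^{1-2m}}{q+1}\,\mathbf e_{\Iw},\qquad h_m=\sum_{i=m}^{2m-2}t_i-\sum_{i=0}^{2m-2}q^{i+1-2m}t_i,
\]
where \(\mathbf e_{\Iw}\) is the idempotent of \(\Iw\). We have \(h_1=-q^{-1}t_0\). For \(m\ge2\), the element \(h_m\) is a polynomial of degree at most \(2m-2\) in \(y_\p\) with bounded coefficients. So \(|h_m|\ll\Lambda(\p^{m-1})\) by Lemma \ref{major}.

\emph{Step 6: return to the trace formula.} Let \(f'\) be the lift of the bump from Step 4. It is supported on the big cell, so by \eqref{I} the corresponding sum over \(c\) in \eqref{dual} equals
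\[
V\,I\Big(f'\otimes\big(h_m+\tfrac{q^{1-2m}}{q+1}\mathbf e_{\Iw}\big)\otimes\lambda(\mathfrak m)\Big).
\]
Apply Lemmas \ref{dominate} and \ref{major}, using \(|\xi_0|^{-1/2}\ll|x|/(q^mN\mathfrak m)\) and \(q^mN\mathfrak m\le CZ\). Then sum over \(\mathfrak m\). Apart from the factor \(X^{A\eps}|x|\) and a negligible error, the contributions are as follows.
\begin{itemize}
\item[-] The term \(h_1\) gives \(\ll Vq^{-2}M(Z_1)\ll M(Z_1)\).
\item[-] For \(m\ge2\), the ideal \(\p^{m-1}\mathfrak m\) is divisible by \(\p\) and has norm at most \(Z_1\). So \(h_m\) gives \(\ll Vq^{-1}M_\p(Z_1)\ll PM_\p(Z_1)\).
\item[-] Since \(\mathbf e_\p-\mathbf e_{\Iw}\) is a self-adjoint idempotent, the Iwahori term gives \(\ll Vq^{-3m}E_\p(Z_1)\ll P^{-1}E_\p(Z_1)\).
\end{itemize}
Together with Steps 2 and 3, this proves \(\Sigma(x)\ll X^{A\eps}|x|Q\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
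Take \(\eps\) so small that \(A\eps<\sqrt\eps\). For large \(X\), the last term in Proposition \ref{rec} is then absorbed by the left side.

An ideal of norm at most \(X\) has at most \(1/\sqrt\eps\) prime factors in \(\mathcal P\). So the average of \(M_\p(Z)\) over \(\mathcal P\) is \(\ll M(Z)(\log P)/P\). Averaging \eqref{embed} and Proposition \ref{rec} over \(\mathcal P\) gives, for large \(X\),
\[
M(Z)\le X^{A\eps}\big(P^2+M(CZ/P)\big)\qquad(1\le Z\le X).
\]
Since \(M(Z)=0\) for \(Z<1\), at most \(2/\sqrt\eps\) iterations yield
\[
M(X)\ll X^{(2+2A)\sqrt\eps}.
\]

Now let \(\pi\) be given, and assume that \(S\) contains its ramified places. Choose \(\varphi\in\pi\), spherical outside \(S\), with \(\int_{F\backslash\A}\varphi(u(x))\psi(x)dx\ne0\), and restrict it to \(\SL_2(\A)\). Take \(J\) so large that \(\varphi\) is fixed by the congruence subgroups defining \(\phi\). As \(X\to\infty\), the inner product \(\langle\varphi,P_\phi\rangle\) tends to this non-zero Whittaker coefficient.

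The form \(\varphi\) is an eigenvector of the positive operator \(\RR(\Lambda(\n))\), say with eigenvalue \(\Lambda_\pi(\n)\). So \eqref{inner} gives \(\Lambda_\pi(\n)\ll_\varphi I(f\otimes\Lambda(\n))\). As \(\eps\) is arbitrary, the series \(\sum\Lambda_\pi(\n)N\n^{-\sigma}\) converges for every \(\sigma>1\).

Let \(r_\p\ge1\) be the larger absolute value of the Satake parameters of \(\pi_\p\). Lemma \ref{major} gives \(r_\p^4\ll\Lambda_\pi(\p)\), so \(\sum_\p r_\p^4N\p^{-\sigma}<\infty\) for \(\sigma>1\). This proves the theorem for \(k\le4\). For \(k\ge4\), raise the terms of this series to the power \(k/4\).
\end{proof}

\begin{remark}
The cuspidal kernel of \cite{War} is a finite sum with coefficients \(L(s_B,\pi,\sigma_k)\). So the geometric argument above enlarges the region of convergence of the Jacquet--Zagier integral of \cite{War} from \(\Re(s_B)>1+k/2\) to \(\Re(s_B)>\max(1,k/4)\). For \(k\le4\) this is the full region given by Deligne's theorem.
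\end{remark}

\end{document}
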